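# THE HESSIAN OF THE ZETA FUNCTION ON FORMS, COMPUTED ON A FLAT TORUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okikiolu and Wang found the leading symbol $u_s$ of the Hessian, with respect to the metric, of the zeta functions of the de Rham and Bochner Laplacians on $p$-forms. We give a short proof of their formula. It suffices to treat values of $s$ at which the modified zeta function is a multiple of a heat coefficient. There the symbol can be read off from a diagonal deformation of a flat torus depending on one variable, and a single Gaussian mean gives the answer for both Laplacians.

## 1. Introduction.

Extremal metrics for the determinant of the Laplacian were identified on surfaces in [OPS], and critical metrics in odd dimensions were analyzed in [Ok1]. For a general geometric operator of Laplace type, Okikiolu [Ok2] represented the Hessian of the zeta function by a pseudodifferential operator. She also expressed its leading symbol $u_s$ through a table of six formulas.

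Okikiolu and Wang [OW] evaluated $u_s$ for the de Rham and Bochner Laplacians. They list the matrix entries of the variation of each Laplacian in an arbitrary direction, split $u_s$ into four parts, and sum the parts separately. Møller [Mø] applied the same calculus to the Dirac operator, and Møller and Ørsted [MØ] used symmetry to determine the Hessians of conformal functionals on spheres. Closely related are the formulas of Branson, Gilkey and Ørsted [BGØ1], [BGØ2] for the terms of the heat coefficients which are quadratic in the curvature, and the heat kernel form factors of [BV] and [CZ].

The proof of the Okikiolu–Wang theorem given here uses none of these formulas and no entry of the table. From [Ok2] we take only the existence of $u_s$ and the fact that it is polynomial in $s$ up to a fixed factor.

We keep the notation of [OW]. Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and let $L_\chi$ be the flat Hermitian line bundle given by a character $\chi$ of $\pi_1(M)$. The symbol $\Delta_p$ stands for either $d^*d+dd^*$ or $\nabla^*\nabla$ on $L_\chi$-valued $p$-forms. As in [OW], multiplicities are counted over $\mathbb R$. Let $Z(s)$ be the meromorphic continuation of $\sum\lambda^{-s}$, summed over the non-zero eigenvalues, and put

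$$
S=s-\frac n2,\qquad
\mathcal Z(s)=\frac1{\Gamma(S)}\Big(\Gamma(s)Z(s)+\frac{\dim\ker\Delta_p}{s}\Big),\qquad
C(n,s)=\frac{1}{(4\pi)^{n/2}}\,\frac{\Gamma(1-S)^2}{\Gamma(2-2S)}.
$$

The Hessian of a function of the metric is the symmetric bilinear form whose value at $(w,w)$ is the second derivative along $g+\alpha w$ at $\alpha=0$. The next result holds for every geometric operator of Laplace type whose kernel has locally constant dimension. We state it in the setting of [OW], without the normalization by the volume made in [Ok2].

**[Ok2, Theorem 1 and part of Theorem 2].** *There is a unique symmetric pseudodifferential operator $T_s$ with $\operatorname{Hess}\mathcal Z(s)(w,w)=\int_M\langle w,T_sw\rangle_g\,dV$. For $s\notin n/2+\mathbb N^+$ it splits as $T_s=U_s+V_s$, where $U_s$ and $V_s$ are polyhomogeneous of degrees $n-2s$ and $2$ and are meromorphic in $s$. Let $u_s$ be the term of degree $n-2s$ in the symbol of $U_s$. Then for fixed $x$ and $\xi\ne0$,*

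$$
u_s(x,\xi)=C(n,s)\,|\xi|^{n-2s}\times(\text{a polynomial in } s). \tag{1.1}
$$

Set

$$
N=\binom np,\qquad m=\binom{n-2}{p-1},
$$

with $m=0$ when $p=0$ or $p=n$.

**Theorem 1** (Okikiolu–Wang). *Let $x\in M$, $0\neq\xi\in T_x^*M$ and $h\in S^2_xM$. Put $H=hg^{-1}$, and let $\Pi_\xi^\perp$ be the orthogonal projection of $T_x^*M$ onto $\xi^\perp$. In the Bochner case, suppose that $\dim\ker\Delta_p$ does not change when $g$ is deformed. Then for all $s\notin n/2+\mathbb N^+$,*

$$
\langle h,u_s(x,\xi)h\rangle_g=2C(n,s)|\xi|^{n-2s}\Big(f_1\operatorname{tr}\big((H\Pi_\xi^\perp)^2\big)+f_2\big(\operatorname{tr}H\Pi_\xi^\perp\big)^2\Big), \tag{1.2}
$$

*where for $\nabla^*\nabla$,*

$$
f_1=4m\big(S-\tfrac12\big)+\tfrac N2,\qquad f_2=N\big(S^2+S-\tfrac34\big)+\tfrac N4, \tag{1.3}
$$

*and for $d^*d+dd^*$,*

$$
f_1=4m\big(S^2+S-\tfrac34\big)+\tfrac N2,\qquad f_2=(N-4m)\big(S^2+S-\tfrac34\big)+\tfrac N4. \tag{1.4}
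$$

Several ingredients of the proof come from earlier work. Finding universal coefficients from special metrics on a torus is a standard device of Gilkey [Gi]. Our handling of Duhamel's formula in Section 5 is that of [BV] and [CZ], and the function $F$ which arises there also occurs in [Ok2]. Diagonalizing $h$, and the count (4.2), are taken from [OW]. That paper also observes, as a consequence of (1.2), that $u_s$ annihilates the tensors $\xi\otimes\eta+\eta\otimes\xi$. We prove this at the outset, which lets us take $h$ diagonal and $\xi$ along a coordinate axis at the same time.

Section 2 reduces the theorem to the torus. Section 3 computes the variation of the Laplacian there, Section 4 finds the mean square of its matrix entries, and Section 5 completes the proof.

## 2. Reduction to the torus.

By homogeneity we may take $|\xi|=1$. By (1.1), both sides of (1.2) become polynomials in $s$ after division by $C(n,s)$. It is therefore enough to prove (1.2) at the infinitely many points

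$$
s=n/2-k,\qquad k=2,3,\dots,
$$

where $C(n,s)\neq0$. Fix one of them, so that $S=-k$.

We recall the classical description of the heat expansion; see [Gi, Chapters 1 and 2] and [BGV, Chapter 2]. For either Laplacian on untwisted $p$-forms over a closed $n$-manifold,

$$
\operatorname{Tr}e^{-t\Delta_p}\sim t^{-n/2}\sum_{j\ge0}a_j(g)\,t^j,\qquad t\to0^+. \tag{2.1}
$$

The expansion may be differentiated termwise along a smooth family of metrics. The coefficient $a_k(g)$ is the integral of a density, given in every chart by the same finite sum of terms

$$
c(g)\,\partial^{\gamma_1}g_{i_1j_1}\cdots\partial^{\gamma_r}g_{i_rj_r},\qquad |\gamma_1|+\dots+|\gamma_r|=2k. \tag{2.2}
$$

Here the multiindices are non-zero, and $c$ is a smooth function of the matrix $(g_{ij})$. Since $L_\chi$ is locally trivial of real rank $2$, twisting by it replaces each $a_j$ by $2a_j$.

Choose coordinates $x_0,\dots,x_{n-1}$ on $M$ which are orthonormal at $x$, with $\xi=dx_0$. The matrix of $h$ then defines a constant tensor on $\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$. Let $g_0$ be the standard metric on $\mathbb T^n$, and put $\phi=2\cos x_0$.

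**Lemma 2.1.** *We have*

$$
\langle h,u_s(x,\xi)h\rangle_g=\frac{(-1)^kk!}{(2\pi)^{n}}\operatorname{Hess}_{g_0}a_k\,(\phi h,\phi h). \tag{2.3}
$$

*Proof.* For the twisted Laplacian on $M$ and $\Re z>n/2$, the Mellin transform gives

$$
\Gamma(z-n/2)\,\mathcal Z(z)=\int_0^1t^{z-1}\operatorname{Tr}e^{-t\Delta_p}\,dt+\int_1^\infty t^{z-1}\big(\operatorname{Tr}e^{-t\Delta_p}-\dim\ker\Delta_p\big)\,dt.
$$

The last integral is entire in $z$. Comparing residues at $z=s$, we get $\mathcal Z(s)=2(-1)^kk!\,a_k(g)$.

Now vary (2.2) twice and integrate by parts. This shows that $\operatorname{Hess}_ga_k$ is represented by a symmetric differential operator $A_g$ of order at most $2k$, whose coefficients of order $2k-j$ carry a total of $j$ derivatives of the metric. Let $Q$ be its symbol of order $2k$ at $(x,\xi)$. By uniqueness, $T_s=2(-1)^kk!\,A_g$. Since $V_s$ has order $2<2k$,

$$
u_s(x,\xi)=2(-1)^kk!\,Q.
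$$

The count of derivatives also shows that $A_{g_0}$ has no lower order terms, and that its leading coefficients are constant and equal to those of $A_g$ at $x$. Hence $A_{g_0}(\phi h)=\phi\,Qh$. Since $\int_{\mathbb T^n}\phi^2=2(2\pi)^n$, we obtain (2.3). $\square$

**Lemma 2.2.** *For any covector $\eta$, adding $\xi\otimes\eta+\eta\otimes\xi$ to $h$ does not change the right side of (2.3).*

*Proof.* The first variation $(Da_k)_{g_0}(w)$ vanishes for every $w$. Indeed, only the terms of (2.2) with $r=1$ contribute, and they give constant multiples of $\int_{\mathbb T^n}\partial^\gamma w_{ij}=0$.

By invariance under diffeomorphisms, $(Da_k)_{g}(\mathcal L_Xg)=0$ for every metric $g$ and vector field $X$ on $\mathbb T^n$. Differentiating this at $g_0$ in the direction $w$ gives

$$
\operatorname{Hess}_{g_0}a_k\,(\mathcal L_Xg_0,w)=-(Da_k)_{g_0}(\mathcal L_Xw)=0.
$$

For $X=2\sin x_0\sum_i\eta_i\partial_i$ we have $\mathcal L_Xg_0=\phi\,(\xi\otimes\eta+\eta\otimes\xi)$, and the lemma follows. $\square$

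Both sides of (1.2) thus depend only on the restriction of $h$ to $\xi^\perp$. After a rotation of the last $n-1$ coordinates, we may assume that

$$
h=\sum_{j}h_j\,dx_j^2,\qquad \operatorname{tr}\big((H\Pi_\xi^\perp)^2\big)=|h|^2=\sum_jh_j^2,\qquad \operatorname{tr}H\Pi_\xi^\perp=\operatorname{tr}h=\sum_jh_j. \tag{2.4}
$$

Here and below, sums over $j$ run from $1$ to $n-1$. From now on $\Delta_p$ acts on untwisted forms on $\mathbb T^n$.

## 3. The variation of $\Delta_p$.

The metric $g_0+\alpha\phi h$ has the orthonormal coframe

$$
\theta^0=dx_0,\qquad\theta^j=b_j\,dx_j,\qquad b_j=(1+\alpha h_j\phi)^{1/2}.
$$

Let $e_0,\dots,e_{n-1}$ be the dual frame. A prime will denote $d/dx_0$, and dots will denote derivatives in $\alpha$ at $\alpha=0$. Put

$$
\kappa_j=b_j'/b_j=\tfrac12\alpha h_j\phi'+O(\alpha^2),\qquad\kappa=\sum_j\kappa_j.
$$

We identify the form $\sum_I\omega_I\theta^I$ with the vector valued function $(b_1\cdots b_{n-1})^{1/2}(\omega_I)$. For each $\alpha$ this is unitary onto the $L^2$ space of Lebesgue measure, and it turns $\partial_0$ into $\partial_0-\kappa/2$.

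Let $\varepsilon_i$ be exterior multiplication by $\theta^i$, and let $\iota_i$ be its adjoint. These are now constant matrices, as are

$$
\sigma_i=\varepsilon_i\iota_i-\iota_i\varepsilon_i,\qquad R_j=\varepsilon_j\iota_0-\varepsilon_0\iota_j.
$$

The matrix $\sigma_i$ multiplies $\theta^I$ by $1$ if $i\in I$ and by $-1$ otherwise. The skew-symmetric matrix $R_j$ is the derivation which sends $\theta^0$ to $\theta^j$, sends $\theta^j$ to $-\theta^0$, and kills the other $\theta^i$.

**Lemma 3.1.** *Put $B_j=1$ for the Bochner Laplacian and $B_j=\sigma_0\sigma_j$ for the de Rham Laplacian. Then*

$$
\dot\Delta_p=\sum_jh_j\big(\phi\,\partial_j^2-\phi'R_j\partial_j+\tfrac14\phi''B_j\big). \tag{3.1}
$$

*Proof.* Since $d\theta^0=0$ and $d\theta^j=\kappa_j\theta^0\wedge\theta^j$, the only non-zero covariant derivatives of the coframe are $\nabla_{e_j}\theta^0=\kappa_j\theta^j$ and $\nabla_{e_j}\theta^j=-\kappa_j\theta^0$. Under our identification, therefore,

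$$
\nabla_{e_0}=\partial_0-\tfrac12\kappa,\qquad\nabla_{e_j}=b_j^{-1}\partial_j+\kappa_jR_j.
$$

Hence $\nabla^*\nabla=\sum_{i\geq 0}(\nabla_{e_i})^*\nabla_{e_i}$ equals

$$
-\partial_0^2-\sum_j\big(b_j^{-2}\partial_j^2+2\kappa_jb_j^{-1}R_j\partial_j\big)+W, \tag{3.2}
$$

with $W=\frac12\kappa'+\frac14\kappa^2-\sum_j\kappa_j^2R_j^2$.

By the Weitzenböck formula the two Laplacians differ by an operator of order zero, so the de Rham Laplacian is (3.2) with a different $W$. To find it, use $\varepsilon_jR_j=\varepsilon_0\varepsilon_j\iota_j$ and $\varepsilon_j\iota_j=(1+\sigma_j)/2$ to write

$$
d=\sum_{i\geq0}\varepsilon_i\nabla_{e_i}=\varepsilon_0(\partial_0+\psi)+\sum_jb_j^{-1}\varepsilon_j\partial_j,\qquad\psi=\tfrac12\sum_j\kappa_j\sigma_j.
$$

The symmetric matrix $\psi$ commutes with $\varepsilon_0$ and $\iota_0$. On functions of $x_0$ alone we thus get, as in Witten's calculation [Wi],

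$$
dd^*+d^*d=\varepsilon_0\iota_0(\partial_0+\psi)(-\partial_0+\psi)+\iota_0\varepsilon_0(-\partial_0+\psi)(\partial_0+\psi)=-\partial_0^2+\sigma_0\psi'+\psi^2.
$$

So $W=\sigma_0\psi'+\psi^2$. In both cases $W=\frac12\sum_j\kappa_j'B_j+O(\alpha^2)$, and differentiating (3.2) gives (3.1). $\square$

## 4. The mean square of the matrix entries.

Write the frequencies on $\mathbb T^n$ as $(\ell,q)\in\mathbb Z\times\mathbb Z^{n-1}$. At $\alpha=0$ the Laplacian acts on the frequency $(\ell,q)$ as the scalar $\ell^2+|q|^2$. Since $\phi=e^{ix_0}+e^{-ix_0}$, Lemma 3.1 shows that $\dot\Delta_p$ preserves $q$ and changes $\ell$ by $\pm1$. The entry which raises $\ell$ is the $N\times N$ matrix

$$
v(q)=-\sum_jh_j\big(q_j^2-q_jR_j+\tfrac14B_j\big), \tag{4.1}
$$

and the entry which lowers $\ell$ is $v(q)^*$. Write $\|v\|^2=\operatorname{tr}(v^*v)$, all matrix traces being taken on $p$-forms.

Given two distinct indices, there are $2m$ sets $I$ of size $p$ containing exactly one of them. The matrix $R_j$ sends $\theta^I$ to a unit vector if $I$ contains exactly one of $0$ and $j$, and to zero otherwise. Similarly $\sigma_i\sigma_j$ multiplies $\theta^I$ by $-1$ if $I$ contains exactly one of $i$ and $j$, and by $1$ otherwise. Hence

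$$
\|R_j\|^2=2m,\qquad\operatorname{tr}(\sigma_i\sigma_j)=N-4m\quad(i\ne j). \tag{4.2}
$$

For $t>0$, let $\mathbb E$ denote the mean with respect to the probability measure on $\mathbb R^{n-1}$ proportional to $e^{-t|q|^2}dq$.

**Lemma 4.1.** *Put $B=\sum_jh_jB_j$. Then*

$$
P(t):=t^2\,\mathbb E\|v\|^2=P_0+\frac t4P_1+\frac{t^2}{16}P_2,
$$

*where*

$$
P_0=\tfrac N2|h|^2+\tfrac N4(\operatorname{tr}h)^2,\qquad P_1=4m|h|^2+\operatorname{tr}h\,\operatorname{tr}B,\qquad P_2=\operatorname{tr}(B^2). \tag{4.3}
$$

*Proof.* The $q_j$ are independent and have mean zero, while $q_j^2$ has mean $1/(2t)$ and variance $1/(2t^2)$. The summands of (4.1) are therefore independent, so their variances add. Since $\operatorname{tr}R_j=0$,

$$
\mathbb E\|v\|^2=\|\mathbb Ev\|^2+\mathbb E\|v-\mathbb Ev\|^2=\Big\|\frac{\operatorname{tr}h}{2t}+\frac B4\Big\|^2+\sum_jh_j^2\Big(\frac N{2t^2}+\frac{\|R_j\|^2}{2t}\Big).
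$$

Expanding the first term and using (4.2) gives (4.3). $\square$

## 5. Proof of Theorem 1.

By (2.1), $\operatorname{Hess}_{g_0}a_k(\phi h,\phi h)$ is the coefficient of $t^{k-n/2}$ in the second $\alpha$-derivative of the heat trace. By Duhamel's formula [BGV, §2.7], that derivative equals

$$
-t\operatorname{Tr}\big(\ddot\Delta_p\,e^{-t\Delta_p}\big)+t^2\int_0^1\operatorname{Tr}\big(\dot\Delta_p\,e^{-\tau t\Delta_p}\,\dot\Delta_p\,e^{-(1-\tau)t\Delta_p}\big)\,d\tau. \tag{5.1}
$$

We evaluate the traces in the Fourier basis. For any polynomial $r$, Poisson summation gives

$$
\sum_{\nu\in\mathbb Z^n+y}r(\nu)e^{-t|\nu|^2}=\int_{\mathbb R^n}r(\nu)e^{-t|\nu|^2}d\nu+O(t^\infty) \tag{5.2}
$$

as $t\to0^+$, uniformly in $y\in\mathbb R^n$.

Since $\ddot\Delta_p$ is a differential operator of order at most $2$, the first trace in (5.1) is a sum of this kind with $\deg r\le2$. The first term of (5.1) is thus $t^{-n/2}(c_0+c_1t)+O(t^\infty)$ for some constants $c_0,c_1$. It does not contribute, because $k\ge2$.

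For the second term, note that

$$
\tau(\ell\pm1)^2+(1-\tau)\ell^2=(\ell\pm\tau)^2+\tau(1-\tau).
$$

By the description of $\dot\Delta_p$ in Section 4, the trace under the integral is

$$
e^{-t\tau(1-\tau)}\sum_\pm\sum_{\ell,q}\|v(q)\|^2\,e^{-t((\ell\pm\tau)^2+|q|^2)}.
$$

By (5.2), the second term of (5.1) is therefore

$$
2(\pi/t)^{n/2}P(t)F(t)+O(t^\infty),\qquad F(t)=\int_0^1e^{-t\tau(1-\tau)}d\tau.
$$

Lemma 2.1 now gives

$$
\langle h,u_s(x,\xi)h\rangle_g=\frac{2}{(4\pi)^{n/2}}\Big(-\frac d{dt}\Big)^k\Big|_{t=0}P(t)F(t). \tag{5.3}
$$

Euler's beta integral shows that

$$
\beta_k:=\Big(-\frac d{dt}\Big)^kF(0)=\frac{k!^2}{(2k+1)!}=(4\pi)^{n/2}C(n,s).
$$

Since $S=-k$, the same derivative of $tF$ and of $t^2F$ at $t=0$ equals, respectively,

$$
-k\beta_{k-1}=4\big(S-\tfrac12\big)\beta_k\qquad\text{and}\qquad k(k-1)\beta_{k-2}=16\big(S^2-\tfrac14\big)\beta_k.
$$

By Lemma 4.1, (5.3) becomes

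$$
\langle h,u_s(x,\xi)h\rangle_g=2C(n,s)\Big(P_0+\big(S-\tfrac12\big)P_1+\big(S^2-\tfrac14\big)P_2\Big). \tag{5.4}
$$

For the Bochner Laplacian $B$ is the scalar $\operatorname{tr}h$, so

$$
P_1=4m|h|^2+N(\operatorname{tr}h)^2,\qquad P_2=N(\operatorname{tr}h)^2.
$$

For the de Rham Laplacian $B=\sigma_0\sum_jh_j\sigma_j$, where the $\sigma_i$ commute and have square $1$. So (4.2) gives

$$
P_1=P_2=4m|h|^2+(N-4m)(\operatorname{tr}h)^2.
$$

Substitute these values and $P_0$ into (5.4), and use $(S-\frac12)+(S^2-\frac14)=S^2+S-\frac34$. In view of (2.4), the result is (1.2) with the coefficients (1.3) and (1.4), for every $s=n/2-k$ with $k\ge2$. By the first paragraph of Section 2, Theorem 1 follows for all $s\notin n/2+\mathbb N^+$. $\square$
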